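# Hodge–Tate theory and the image of inertia for Faltings's strict modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discrete valuation field with perfect residue field, separable over its closed subfield $K_0=\mathbb F_q((\pi_0))$. We construct a canonical Hodge–Tate decomposition for strict $\pi_0$-divisible groups over the valuation ring of $K$. We prove that the image of inertia on the Tate module is an isomorphic image of a compact open subgroup of an algebraic group over $K_0$, and we compute all its sufficiently deep ramification subgroups. This gives equal characteristic versions of the theorems of Tate, Serre and Sen on $p$-divisible groups.

## 0. Introduction

Let $K$ be a complete discrete valuation field with valuation ring $O$, uniformiser $\pi$, normalised valuation $v_K$ and perfect residue field $k$ of characteristic $p$. Write $C$ for the completion of $K_{\rm sep}$, $\Gamma_K$ for the absolute Galois group, $I_K$ for its inertia subgroup and $\Gamma_K^{(v)}$ for the ramification subgroups in the upper numbering of [Sr2].

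When $K$ has characteristic 0, three classical results describe the rational Tate module $V$ of a $p$-divisible group over $O$.

A. *Hodge–Tate decomposition* [Ta]. The space $V\otimes C$ has a canonical grading with weights 0 and 1.

B. *Algebraicity* [Sr1], [Se2]. The image of $I_K$ is open in its Zariski closure.

C. *Ramification* [Se1]. On this image, the ramification filtration agrees with the rescaled Lie filtration up to a bounded shift.

Now let $K$ have characteristic $p$ and contain $K_0=\mathbb F_q((\pi_0))$, and put $e=v_K(\pi_0)$. The role of $p$-divisible groups passes to $\pi_0$-divisible groups built from the strict modules of Faltings [Fa]. Abrashkin [Ab] classified these modules and proved that $\Gamma_K^{(v)}$ fixes the points killed by $\pi_0^N$ once $v>e(N+\frac1{q-1})-1$.

The classical proofs of A, B and C break down here. All Tate twists of $C$ are isomorphic [An], which is one reason why the equal characteristic theory has worked with local shtukas in place of Galois representations, cf. [Ha]. There is no logarithm, a closed subgroup of $\mathrm{GL}_n(K_0)$ need not be a Lie group, and the literal analogue of B is false, cf. [Fr] and n.4.5. The closest positive results are Pink's open image theorem for Drinfeld modules over global fields [Pi1], the study of inertia away from the residual characteristic in [Mo], [MP], and the Hodge–Tate–Taguchi filtration, cf. [CH].

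Assume that $K/K_0$ is separable, and put $\delta=v_K(\pi\, d\pi_0/d\pi)$. For the rational Tate module $V$ of any strict $\pi_0$-divisible group over $O$ we prove the following.

A′. *The space $V\otimes C$ has a canonical grading with weights 0 and 1* (Theorem 1).

B′. *There is a smooth connected algebraic group $H$ over $K_0$, acting on $V$, such that a compact open subgroup of $H(K_0)$ maps isomorphically onto the image of $I_K$* (Theorem 3).

C′. *The grading comes from a cocharacter of $H_C$. Let $\theta$ be its derivative. For all large $v$, the image of $\Gamma_K^{(v)}$, read in a chart of $H(K_0)$, is exactly the lattice in $\operatorname{Lie}H$ dual to*
$$\{\lambda\in(\operatorname{Lie}H)^*\mid v_K(\lambda(\theta))>-v-\delta\}$$
(Theorem 3).

It follows that the division tower is strictly arithmetically profinite, and that the image of $I_K$ is open in its Zariski closure over $K_0^{p^s}$ for some $s$. For connected groups of dimension one, the image is open in the centraliser of the endomorphism field (Theorem 4). Statements A′ and C′ also hold for all Drinfeld modules over $K$, with any reduction. Neither strictness nor separability can simply be omitted (n.4.5).

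In n.1 we introduce the representations to be studied. In n.2 we obtain the grading from the Taylor expansion of the period matrix, and show that a representation whose weights are divisible by $p$ has a "$p$-th root". In n.3 we extract such roots repeatedly and prove that the process stops, which produces $H$. In n.4 we compute the ramification subgroups to first order and deduce the main results.

## 1. Representations of finite height

From now on $K$ has characteristic $p$ and, except in Remark b) of n.4.5, $\pi_0\notin K^p$. We pass to the completed maximal unramified extension. So $k$ is algebraically closed and $\Gamma_K=I_K$.

### 1.1. Definition and examples

Let $F=\mathbb F_q((z))$ be a second copy of $K_0$, with valuation ring $O_F$. We regard $C$ as an $F$-algebra via $z\mapsto\pi_0$. Set $S=O[[z]]$ and $\xi=z-\pi_0$. Let $\sigma$ act on $K_{\rm sep}((z))$ by raising the coefficients to the $q$-th power. The letter $\Sigma$ denotes either $S$ or $S[1/\pi]$.

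**Definition.** A continuous representation $V$ of $\Gamma_K$ over $F$ has *finite height over $\Sigma$* if, in a suitable basis, it is given by $\rho:\Gamma_K\to\mathrm{GL}_n(O_F)$ and there is a *period matrix* $\Psi\in\mathrm{GL}_n(K_{\rm sep}[[z]])$ with
$$g\Psi=\Psi\rho(g)\quad(g\in\Gamma_K),\qquad A:=\sigma(\Psi)\Psi^{-1}\in\mathrm{GL}_n(\Sigma[1/\xi]).$$
It is *strict* if one can arrange that $A$ and $\xi A^{-1}$ lie in $M_n(\Sigma)$. In that case we put $d=\operatorname{ord}_\xi\det A$.

a) By [Ab, Theorem 2] and passage to the limit, a strict $\pi_0$-divisible group over $O$ is given by a matrix $A$ with $A,\xi A^{-1}\in M_n(S)$, cf. also [HS]. Its Tate module consists of the solutions of $\sigma x=Ax$ in $K_{\rm sep}[[z]]^n$. So its rational Tate module is strict over $S$, and $d$ is the dimension of the group.

b) Consider an abelian Anderson module over $K$ whose coefficient ring has completion $\mathbb F_q[[\pi_0]]$ in $O$ and acts on the Lie algebra by scalars, for example a Drinfeld module. Base change of its motive to $S[1/\pi]$, as in [HK, §2], shows that its rational $\pi_0$-adic Tate module is strict over $S[1/\pi]$.

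c) For $A=\xi$ we obtain the Lubin–Tate character $\chi$. Its period $\omega=\sum\omega_iz^i$ satisfies $\omega_0^{q-1}=-\pi_0$ and $\omega_i^q+\pi_0\omega_i=\omega_{i-1}$.

### 1.2. Convergence and subquotients

**Lemma 1.** a) *If $A\in M_n(S)$ then $\Psi\in M_n(O_{\rm sep}[[z]])$. If $A\in M_n(S[1/\pi])$ then $\Psi$ has bounded coefficients.*

b) *There is an $r$ with $|\pi_0|<r<1$ such that all period matrices and their inverses converge on $|z|\leqslant r$.*

*Proof.* a) The coefficients satisfy $\sigma\Psi_i=\sum_{j\leqslant i}A_{i-j}\Psi_j$. If $A\in M_n(S)$, induction gives $|\Psi_i|^q\leqslant\max(1,|\Psi_i|)$, so $|\Psi_i|\leqslant1$. The second case reduces to the first on replacing $\Psi$ by $\pi^b\Psi$.

b) We have $|\omega_0|\geqslant|\pi_0|$ and $|\omega_i|<1$. Choose $r>|\pi_0|$ with $|\omega_1|r<|\pi_0|$ and $r^2<|\pi_0|$. Then $\omega$ is invertible on $|z|\leqslant r$. Apply a) to $\omega^a\Psi$ and to the transpose of $\omega^a\Psi^{-1}$, for large $a$. ∎

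**Lemma 2.** *Finite height over $\Sigma$ is preserved by direct sums, tensor products, duals, subrepresentations and quotients.*

*Proof.* Only a subrepresentation $W\subset V$ needs an argument, for which we follow Fontaine [Fo]. Multiply $\Psi$ by $\pi^b\omega^a$, with $b=0$ if $\Sigma=S$. This twists $V$ by $\chi^a$ and lets us assume $A,uA^{-1}\in M_n(S)$, where $u$ is a power of $\xi$, resp. of $\pi\xi$. We may also assume that the first $m$ basis vectors span $W$.

Let $\mathcal N$ be the $S$-module of rows $y\in O_{\rm sep}[[z]]^m$ with $gy=y\rho_W(g)$ for all $g$. It is $z$-adically complete and torsion free. The quotient $\mathcal N/z\mathcal N$ embeds in the analogous $O$-module for $\rho_W\bmod z$, which is free of rank $m$ by Hilbert 90. Hence $\mathcal N$ is free of rank at most $m$.

Let $M\subset\mathcal N$ be spanned by the rows of the first $m$ columns of $\Psi$. These rows have rank $m$ modulo $z$, and
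$$uM\subset S\sigma(M)\subset M.$$
As $S$ is regular local of dimension 2, the double dual $M'\subset\mathcal N$ of $M$ is free of rank $m$, and $M'/M$ has finite length. A basis of $M'$ forms a matrix $\Psi_W\in\mathrm{GL}_m(K_{\rm sep}[[z]])$. The free module $S\sigma(M')$ contains $S\sigma(M)$ with finite colength, so it is its double dual. Therefore $uM'\subset S\sigma(M')\subset M'$, and $\Psi_W$ is a period matrix for $W$. ∎

## 2. The Hodge–Tate cocharacter

### 2.1. Transversality

Let $B\subset K((z))$ consist of the quotients $f/f'$, where $f,f'\in K[[z]]$ converge on $|z|\leqslant r$ and $f'(\pi_0)\neq0$. This is a discrete valuation ring containing $F$, with uniformiser $\xi$ and residue field $K$. We have $\Sigma[1/\xi]\cap B=\Sigma$. Evaluation at $z=\pi_0$ is denoted by a bar. By Lemma 1, $\bar\Psi\in\mathrm{GL}_n(C)$.

Since $K$ is finite and separable over $k((\pi_0))$, the substitution $\pi_0\mapsto\pi_0+T$ extends uniquely to a ring homomorphism
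$$\tau=\sum_{j\geqslant0}\partial_jT^j:K_{\rm sep}\to K_{\rm sep}[[T]],\qquad\partial_0=\mathrm{id}.$$
By uniqueness, it commutes with $\Gamma_K$ and satisfies $\tau_T\tau_{T'}=\tau_{T+T'}$. It commutes with $\sigma$ if we set $\sigma T=T^q$. Extend $\tau$ coefficientwise to series in $z$. Each $\partial_j$ is bounded on $K$, so $\tau(B)\subset B[[T]]$. Also $\tau(\xi)=\xi-T$.

Put $U=\sum U_jT^j=\tau(\Psi)\Psi^{-1}$. Then $U_0=1$ and
$$\tau(A)\,U=\sigma(U)\,A.\tag{1}$$
Induction on $j$ shows that $U_j$ has entries in $S[1/\pi][1/\xi,1/\sigma\xi,1/\sigma^2\xi,\dots]$. For $i\geqslant1$ the element $\sigma^i\xi$ is a unit of $B$. Hence
$$U_j\in M_n(B[1/\xi]),\qquad\sigma U_j\in M_n(B).\tag{2}$$

**Definition.** A representation of finite height is *transversal* if $\xi^jU_j\in M_n(B)$ for all $j$.

This is a condition of Griffiths type; for such conditions on Hodge–Pink structures see [GL].

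Substitute $T=(1-t)\xi$. Then $\tau(\xi)=t\xi$, and in $B[[1-t]]$ we have $\tau(b)\equiv b$ for $b\in B$ and $\sigma(U)\equiv1$ modulo $\xi$. Transversality means that $U\in\mathrm{GL}_n(B[[1-t]])$. In this case let $\bar U(t)$ be the reduction of $U$ modulo $\xi$, and define
$$\mu(t)=\bar\Psi^{-1}\bar U(t)^{-1}\bar\Psi,\qquad\theta=\mu'(1)=\bar\Psi^{-1}\,\overline{\xi U_1}\,\bar\Psi.\tag{3}$$
The construction is modelled on the description of Sen's operator as the residue of a connection, and on its prismatic form in [BL].

**Theorem 1.** a) *Transversality does not depend on $\Psi$ and is preserved by the operations of Lemma 2.*

b) *For transversal $V$, formula (3) defines an algebraic cocharacter $\mu:\mathbb G_m\to\mathrm{GL}(V_C)$. It is functorial in $V$, compatible with tensor products and duals, and satisfies $g(\mu)=\rho(g)^{-1}\mu\rho(g)$ for $g\in\Gamma_K$.*

c) *A strict representation is transversal. Its weights under $\mu$ are 1, with multiplicity $d$, and 0.*

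*Proof.* Let $f:V\to V'$ be a morphism of representations of finite height. The matrix $Y=\Psi'f\Psi^{-1}$ is Galois invariant, so it has entries in $B$ by Lemma 1. It satisfies $\tau(Y)U=U'Y$. If $f$ is injective then so is $\bar Y$, and $Y$ has a left inverse $Y'$ over $B$. Then $U=\tau(Y')U'Y$, so transversality passes from $V'$ to $V$. The formation of $U$ commutes with sums, tensor products and duals. This proves a).

Reducing $\tau(Y)U=U'Y$ modulo $\xi$ gives the functoriality in b). The formula for $g(\mu)$ follows from $g\bar\Psi=\bar\Psi\rho(g)$.

In the identity $U(T+T')=\tau_T(U(T'))\,U(T)$, take $T=(1-t)\xi$ and $T'=(1-t')t\xi$. Modulo $\xi$ this gives $\bar U(tt')=\bar U(t')\bar U(t)$. Next choose $a$ with $\xi^aA^{\pm1}\in M_n(\Sigma)$. By (1) and (2),
$$t^a\xi^{2a}U=\tau(\xi^aA^{-1})\,\sigma(U)\,\xi^aA=\sum_jb_j\xi^j(1-t)^j,\qquad b_j\in M_n(B).$$
So $t^a\bar U(t)$ is a polynomial of degree at most $2a$, and $\mu$ is an algebraic cocharacter.

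In the strict case we have similarly
$$t\xi U=\tau(\xi A^{-1})\sigma(U)A=\xi+\sum_{j\geqslant1}b_j\xi^j(1-t)^j.$$
Thus $V$ is transversal and $t\bar U(t)$ has degree at most 1, so the weights of $\mu$ lie in $\{0,1\}$. Taking determinants in (1) gives $\det\bar U(t)=t^{-d}$. ∎

**Lemma 3.** *If $V$ is transversal and $\mu$ is trivial, then $A\in\mathrm{GL}_n(\Sigma)$. If moreover $\Sigma=S$, then $\Gamma_K$ acts trivially on $V$.*

*Proof.* Write $A=\xi^aA'$ with $A'\in M_n(B)$ and $\bar A'\neq0$. Relation (1) gives $t^a\bar A'\bar U(t)=\bar A'$, so $a=0$. The same argument applies to the dual, so $A^{\pm1}\in M_n(\Sigma)$. If $\Sigma=S$, the equations $\sigma x\equiv Ax\bmod z^N$ define finite étale $O$-schemes, and these are constant. ∎

### 2.2. Extracting $p$-th roots

Every $x\in K_{\rm sep}^p((z))$ can be written uniquely as $x=\sum_{0\leqslant i<p}z^ix_i^p$ with $x_i\in K_{\rm sep}((z))$. Let $x^\sharp$ be the matrix of multiplication by $x^{1/p}=\sum z^{i/p}x_i$ in the basis $\{z^{i/p}\}$. Its first column consists of the $x_i$, and every other entry is some $x_i$ or $zx_i$.

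The map $x\mapsto x^\sharp$ is a ring homomorphism commuting with $\sigma$ and $\Gamma_K$. It sends $x^p$ to the scalar matrix $x$. Applying it entrywise to $\rho$ gives a representation $V^\sharp$ of dimension $pn$.

**Proposition 1.** *If $V$ is transversal over $\Sigma$ and $\theta=0$, then $V^\sharp$ is transversal over $\Sigma$.*

*Proof.* Let $\partial=d/d\pi$ and $\pi_0'=\partial\pi_0$. Differentiating $\sigma\Psi=A\Psi$ gives
$$\partial(\Psi)\Psi^{-1}=\pi_0'U_1=-A^{-1}\partial A.\tag{4}$$
Since $\theta=0$, this matrix has entries in $\Sigma[1/\xi]\cap B=\Sigma$. So $\partial$ preserves the $\Sigma$-module $M$ spanned by the rows of $\Psi$.

As $\partial^p=0$, Cartier descent [Ka, §5] gives $M=\bigoplus_{i<p}\pi^iM^\partial$, where the superscript denotes the kernel of $\partial$. Then $M^\partial$ is finite projective over $\Sigma^\partial$. This ring is either the local ring $O^p[[z]]$ or the principal ideal domain $O^p[[z]][1/\pi^p]$, so $M^\partial$ is free. Changing the basis of $M$, we can therefore assume $\partial\Psi=0$.

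Now $\Psi\in\mathrm{GL}_n(K^p_{\rm sep}[[z]])$ and $A\in\mathrm{GL}_n(\Sigma^\partial[1/\xi^p])$. Hence $\Psi^\sharp$ is a period matrix for $V^\sharp$ over $\Sigma$. Because $\partial_j(x^\sharp)=(\partial_{pj}x)^\sharp$, the analogue of $\xi^jU_j$ for $\Psi^\sharp$ is $(\xi^{pj}U_{pj})^\sharp$.

Let $x\in B$ be an entry of $\xi^{pj}U_{pj}$. By (2), applied to $\Psi^\sharp$, all $x_i$ lie in $B[1/\xi]$. Suppose their maximal pole order $b$ is positive. Reducing $\xi^{pb}x$ modulo $\xi$ gives a nontrivial relation
$$\sum_{i<p}\pi_0^i\,\big(\overline{\xi^bx_i}\big)^p=0$$
in $K$. This contradicts $\pi_0\notin K^p$. So all $x_i$ lie in $B$. ∎

## 3. The algebraic group $H$

In this section $V$ is transversal over $\Sigma$. Standard facts on linear algebraic groups are taken from [Bo].

### 3.1. The group and the Lie algebra generated by $\mu$

Let $G=G(V)$ be the Zariski closure of $\rho(\Gamma_K)$ in $\mathrm{GL}(V)$. It is a smooth $F$-group. Every algebraic representation of $G$ is a subquotient of a tensor construction on $V$, so it is transversal. By Theorem 1b) and Tannaka duality, $\mu$ factors through $G_C$ and induces the cocharacters of all these representations.

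Below, $\alpha$ runs over all field automorphisms of $C$ over $F$. Let $H(V)$ be the subgroup of $G_C$ generated by the images of the cocharacters $\alpha\mu$. It is closed and connected, and it is a product of finitely many of these images [Bo, 2.2]. Let $\mathfrak n=\mathfrak n(V)$ be the smallest $F$-subspace of $\operatorname{End}V$ with $\theta\in\mathfrak n_C$.

**Lemma 4.** a) *$H(V)$ descends to a smooth normal $F$-subgroup of $G$. If $\Sigma=S$ then $H(V)=G$.*

b) *$\mathfrak n_C$ is spanned by the $\alpha\theta$, and $\mathfrak n$ is a $G$-stable restricted Lie subalgebra of $\operatorname{Lie}H(V)$.*

*Proof.* We have $\rho(g)^{-1}(\alpha\mu)\rho(g)=(\alpha g)\mu$. So $H(V)$ and the span $\mathfrak n'$ of the $\alpha\theta$ are normalised by $\rho(\Gamma_K)$, hence by $G$.

Fix a maximal torus of $G$ defined over $F$. Let $\mathcal X$ be the set of its cocharacters which are $G(C)$-conjugate to some $\alpha\mu$. They are defined over $F_{\rm sep}$, and $\mathcal X$ is Galois stable. Since $G(F_{\rm sep})$ is dense, the $G(F_{\rm sep})$-conjugates of the elements of $\mathcal X$ generate $H(V)$, and their derivatives span $\mathfrak n'$. Thus $H(V)$ and $\mathfrak n'$ descend to $F$, and $\mathfrak n'=\mathfrak n_C$.

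The ideal $\mathfrak n'$ is spanned by elements with $x^{[p]}=x$, so it is closed under the $p$-operation. Finally, if $\Sigma=S$, apply Lemma 3 to a faithful representation of $G/H(V)$. ∎

The inclusion $\mathfrak n\subset\operatorname{Lie}H(V)$ can be proper, as $V=\chi^p$ shows. The next theorem removes this defect without changing the Galois extension cut out by $V$.

**Theorem 2.** *There is a representation $\widetilde V=V\oplus V'$, transversal over $\Sigma$, such that $G(\widetilde V)\to G(V)$ is injective on $F_{\rm sep}$-points and $\mathfrak n(\widetilde V)=\operatorname{Lie}H(\widetilde V)$.*

The proof occupies nn.3.2–3.4.

### 3.2. A tower of groups

We construct representations $V_0=V,V_1,V_2,\dots$ and write $G_j$, $H_j$, $\mathfrak n_j$ for the associated objects, and $\mathfrak g_j=\operatorname{Lie}G_j$.

Given $V_j$, let $\bar G_j$ be the quotient of $G_j$ by the normal infinitesimal subgroup of height at most one with Lie algebra $\mathfrak n_j$ [Bo, §17]. Let $W$ be a faithful representation of $\bar G_j$. Its operator $\theta$ is zero, so by Proposition 1 the representation
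$$V_{j+1}=V_j\oplus W^\sharp$$
is transversal.

The projection $G_{j+1}\to G_j$ respects $\mu$. It therefore maps $H_{j+1}$ onto $H_j$ and $\mathfrak n_{j+1}$ onto $\mathfrak n_j$. By density, every matrix entry $f$ of $W$ satisfies
$$f=\sum_{i<p}z^if_i^p\quad\text{on }G_{j+1},\tag{5}$$
where the functions $f_i$, taken for all $f$, span the space of matrix entries of $W^\sharp$. Put $\mathfrak k_{j+1}=\operatorname{Ker}(\mathfrak g_{j+1}\to\mathfrak g_j)$.

**Lemma 5.** a) *$G_{j+1}\to G_j$ is injective on $F_{\rm sep}$-points.*

b) *The image of $\mathfrak g_{j+1}$ in $\mathfrak g_j$ is $\mathfrak n_j$, and $\mathfrak g_{j+1}=\mathfrak n_{j+1}+\mathfrak k_{j+1}$.*

c) *If $w$ is a weight of $\mu$ on $\mathfrak k_{j+1}$, then $pw$ is a weight of $\mu$ on $\mathfrak g_j/\mathfrak n_j$.*

*Proof.* The elements $z^i$, $0\leqslant i<p$, are linearly independent over $F_{\rm sep}^p$. So by (5) the values of the $f$ at an $F_{\rm sep}$-point determine those of the $f_i$. This is a). By (5) also, $G_{j+1}\to\bar G_j$ has zero differential. Since $\mathfrak n_{j+1}$ maps onto $\mathfrak n_j$, this gives b).

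For c), factor the relative Frobenius of $G_j$ as $G_j\to\bar G_j\xrightarrow{\beta'}G_j^{(p)}$. The kernel of $\beta'$ has order $p^{\dim\mathfrak g_j/\mathfrak n_j}$, so $\operatorname{Ker}d\beta'=\mathfrak g_j/\mathfrak n_j$.

By (5), the map $G_{j+1}\to\bar G_j$ is the relative Frobenius followed by a homomorphism $\beta:G_{j+1}^{(p)}\to\bar G_j$. The composite $\beta'\beta$ is the Frobenius twist of the projection $G_{j+1}\to G_j$, because the two agree after composition with the faithfully flat Frobenius. So $d\beta$ maps $\mathfrak k_{j+1}^{(p)}$ into $\mathfrak g_j/\mathfrak n_j$.

Weights can be computed with a conjugate of $\mu$ defined over $F_{\rm sep}$. Let $x\in\mathfrak k_{j+1}\otimes F_{\rm sep}$ be nonzero of weight $w$. Then $y=d\beta(x^{(p)})$ has weight $pw$, and
$$df(y)=\sum_i z^i\,df_i(x)^p.$$
Since $x$ is zero on $V_j$, it is nonzero on $W^\sharp$. So some $df_i(x)$ is nonzero, and $y\neq0$. ∎

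By b), $\mathfrak g_j/\mathfrak n_j$ is a quotient of $\mathfrak k_j$ for $j\geqslant1$. By c), the largest absolute value of a weight on $\mathfrak k_j$ therefore drops by a factor of at least $p$ at each step. Weights are integers, so there is a $j_0$ such that
$$\text{every }\alpha\mu\text{ acts trivially on }\operatorname{Ker}(\mathfrak g_j\to\mathfrak g_{j_0})_C\quad\text{for all }j\geqslant j_0.\tag{6}$$

### 3.3. A bound for the Lie algebras

**Lemma 6.** *The dimensions of the $\mathfrak n_j$ are bounded.*

*Proof.* Fix $j\geqslant j_0$. Let $Z$ be the kernel of $H_j(C)\to H_{j_0}(C)$, with its reduced structure. We first show that $Z$ is central and contains no nontrivial torus.

By (6), each $\alpha\mu$ acts trivially on $\operatorname{Lie}Z^0$, hence on $Z^0$ [Bo, §9]. So $Z^0$ is central in $H_j$. For $x\in Z$, the map $h\mapsto hxh^{-1}x^{-1}$ sends the connected group $H_j$ into $Z^0$. It is thus a homomorphism, and it is killed by $(Z:Z^0)$. As $H_j$ is generated by tori, this homomorphism is trivial. So $Z$ is central.

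A torus in $Z$ lies in every maximal torus of $H_j$, in particular in one defined over $F$. It is therefore defined over $F_{\rm sep}$, and it is trivial by Lemma 5a).

The $\alpha\mu$ have the same weights on $V_{j_0}$, so they form finitely many $H_{j_0}(C)$-conjugacy classes. Choose $\alpha_1,\dots,\alpha_m$, independently of $j$, such that the $\alpha_i\mu$ meet all these classes and their images generate $H_{j_0}(C)$.

Then $H_j(C)$ is generated by $Z$ and the images of the $\alpha_i\mu$. Two cocharacters of $H_j$ with the same projection to $H_{j_0}$ differ by a cocharacter of $Z$, so they are equal. Consequently every $\alpha\mu$ is conjugate in $H_j(C)$ to some $\alpha_i\mu$.

Let $\mathfrak m\subset\mathfrak n_{j,C}$ be the sum of the nonzero weight spaces of $\alpha_1\mu,\dots,\alpha_m\mu$. By (6), $\dim\mathfrak m\leqslant m\dim\mathfrak n_{j_0}$. Each $\operatorname{Ad}(\alpha_i\mu(t))-1$ maps $\mathfrak n_{j,C}$ into $\mathfrak m$, and $Z$ acts trivially. So $H_j(C)$ preserves $\mathfrak m$ and acts trivially on $\mathfrak n_{j,C}/\mathfrak m$. By Lemma 4b), this quotient is spanned by $\alpha_1\theta,\dots,\alpha_m\theta$. Hence $\dim\mathfrak n_j\leqslant m(1+\dim\mathfrak n_{j_0})$. ∎

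### 3.4. End of the proof of Theorem 2

Choose $s$ such that $D=\dim\mathfrak n_s$ is maximal. Choose $\alpha_1,\dots,\alpha_l$ such that
$$(t_1,\dots,t_l)\longmapsto(\alpha_1\mu)(t_1)\cdots(\alpha_l\mu)(t_l)$$
maps $\mathbb G_m^l$ onto $H_{s,C}$. The same formula defines compatible maps $\mathbb G_m^l\to H_{j,C}$ for all $j\geqslant s$. Let $X_j$ be the closures of their images.

The function fields $C(X_j)$ form an increasing chain in $C(t_1,\dots,t_l)$. Their union is finitely generated over $C$, so the chain is stationary. Thus $X_{j+1}\to X_j$ is birational for some $j$, and its differential at a general point has rank $\dim X_j\geqslant\dim H_s$.

By Lemma 5b), the differential of $G_{j+1}\to G_j$ has rank $\dim\mathfrak n_j\leqslant D$ at every point. Therefore $\dim H_s\leqslant D$, which means $\mathfrak n_s=\operatorname{Lie}H_s$. We take $\widetilde V=V_s$. ∎

## 4. Properties of the image of inertia

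### 4.1. Ramification subgroups to first order

Let $V$ be transversal. For real $v$ put
$$\Lambda_v=\{\lambda\in(\operatorname{End}V)^*\mid v_K(\lambda(\theta))>-v-\delta\},$$
$$\mathfrak n^{(v)}=\{x\in\operatorname{End}V\mid\lambda(x)\in O_F\ \text{for all }\lambda\in\Lambda_v\}.$$
The function $\lambda\mapsto|\lambda(\theta)|$ induces a norm on $\mathfrak n^*$. So $\mathfrak n^{(v)}$ is an $O_F$-lattice in $\mathfrak n$, and $\mathfrak n^{(v+e)}=z\mathfrak n^{(v)}$.

Fix $0<\eta<1$ with $r^{1+\eta}>|\pi_0|$, and set $N(v)=\lfloor(1+\eta)v/e\rfloor$.

**Proposition 2.** *There is an integer $c_0$ such that, for all sufficiently large rational $v$:*

a) *$\rho(\Gamma_K^{(v)})\subset1+z^{\lfloor v/e\rfloor-c_0}M_n(O_F)$;*

b) *if $\mu$ is trivial then $\rho(\Gamma_K^{(v)})=1$;*

c) *the sets $\rho(\Gamma_K^{(v)})$ and $1+\mathfrak n^{(v)}$ have the same image modulo $z^{N(v)}$.*

*Proof.* We use the description of ramification subgroups by discs, cf. [AS]. As in [Ab, n.4.2], we compare the solutions of $\sigma x=Ax$ with those of a perturbed system. Constants $c$ below are independent of $v$, $N$ and $L$.

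*The disc.* Fix $N$ and a finite Galois extension $L=k((\pi_L))$ of $K$ containing the coefficients of $\Psi\bmod z^N$. Let $\mathcal T=C\langle X\rangle$ be the Tate algebra with its Gauss norm. Choose $b\in C$ with $v_L(b)=\psi_{L/K}(v)$, where $\psi_{L/K}$ is the inverse Herbrand function. Define a continuous $k$-homomorphism
$$\iota:L\to\mathcal T,\qquad\iota(\pi_L)=\pi_L(1+bX),$$
and put $\Delta=\iota(\pi)-\pi$.

By Weierstrass preparation, $\Delta$ is a unit of norm 1 times $\prod_g(\iota\pi_L-g\pi_L)$, where $g$ runs over $\operatorname{Gal}(L/K)$. The formula [Sr2, IV, §3, Lemme 3] reads
$$\sum_g\min\big(v_L(g\pi_L-\pi_L),\,1+\psi_{L/K}(v)\big)=[L:K](1+v).$$
Hence $\|\Delta\|=|\pi|^{v+1}$. The zeros of $\Delta$ in $|X|\leqslant1$ correspond to the elements $g\in\operatorname{Gal}(L/K)^{(v)}$, and at such a zero $\iota$ specialises to $g$.

For $a\in K$, expansion in powers of $\Delta/\pi$ gives
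$$\|\iota a-a\|\leqslant|a||\pi|^v,\qquad\|\iota a-a-\Delta\,\partial a\|\leqslant|a||\pi|^{2v}.\tag{7}$$
We also note that
$$\|y\|\leqslant\|y^{p^i}-y\|\quad\text{if }y\in\mathcal T,\ y(0)=0,\ i\geqslant1.\tag{8}$$
This is clear if $\|y\|\neq1$. If $\|y\|=1$, it holds because the reduction of $y$ is a nonconstant polynomial.

*Proof of a) and b).* Work in $M_n(\mathcal T[z]/z^N)$, with $\sigma$ acting on $\mathcal T$ as the $q$-th power. Use the submultiplicative norm $\|\sum y_iz^i\|_*=\max\|y_i\||\pi_0|^i$. The norms of $A^{\pm1}$ and $\Psi^{\pm1}$ are bounded independently of $N$. Put
$$1+Y=\Psi^{-1}\iota(\Psi),\qquad Q=\Psi^{-1}A^{-1}\iota(A)\Psi.$$
Then $Y$ vanishes at $X=0$ and equals $\rho(g)-1$ at the zero of $\Delta$ attached to $g$. Moreover,
$$\sigma Y-Y=(Q-1)(1+Y).\tag{9}$$

By (7), $\|Q-1\|_*\leqslant c|\pi|^v$. When this bound is less than 1, relations (8) and (9) give $\|Y\|_*\leqslant c|\pi|^v$. So the coefficient $Y_i$ of $z^i$ has norm at most $c|\pi|^{v-ei}$. Its values at the zeros of $\Delta$ lie in $M_n(\mathbb F_q)$, so they vanish when this norm is less than 1. This proves a).

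If $\mu$ is trivial, then $A^{\pm1}$ and $\Psi^{\pm1}$ have bounded coefficients by Lemmas 3 and 1. The same argument with the norm $\max\|y_i\|$ gives $\|Y_i\|<1$ for all $i$ and $N$. This proves b).

*Proof of c).* Take $N=N(v)$ and put $\Omega=\Psi^{-1}A^{-1}\partial(A)\Psi$. From (7), (9) and the bound for $Y$,
$$\|\sigma Y-Y-\Delta\Omega\|_*\leqslant c|\pi|^{2v}.\tag{10}$$
By (3), (4) and Lemma 1, the series $\xi\Omega$ converges on $|z|\leqslant r$ and takes the value $-\pi_0'\theta$ at $\pi_0$. Since $-1/\xi=\sum\pi_0^{-i-1}z^i$, we obtain
$$|\Omega_i-\pi_0'\pi_0^{-i-1}\theta|\leqslant cr^{-i}.\tag{11}$$

Let $\lambda=\sum_{i\geqslant-N}\lambda_iz^i$ be a linear form on $M_n(F)$, where the forms $\lambda_i$ have coefficients in $\mathbb F_q$. Put
$$y=\sum_{0\leqslant i<N}\lambda_{-i-1}(Y_i)\in\mathcal T.$$
By (10) and (11),
$$y^q-y=\pi_0'\lambda(\theta)\Delta+\varepsilon,\qquad\|\varepsilon\|\leqslant c\max\big(|\pi|^vr^{-N},|\pi|^{2v-eN}\big).$$
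The choice of $\eta$ ensures that $\|\varepsilon\|<1$ for large $v$, uniformly in $\lambda$. So we can define
$$w=(y+y^p+\dots+y^{q/p})+(\varepsilon+\varepsilon^p+\varepsilon^{p^2}+\cdots)\in\mathcal T.$$
It satisfies
$$w(0)=0,\qquad w^p-w=\pi_0'\lambda(\theta)\Delta.\tag{12}$$

Write $\langle\lambda,x\rangle=\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\operatorname{Res}_{z=0}\lambda(x)\,dz$. At the zero of $\Delta$ attached to $g$, the value of $y$ lies in $\mathbb F_q$. So $\varepsilon$ vanishes there, and $w$ takes the value $\langle\lambda,\rho(g)-1\rangle$.

If $\lambda\in\Lambda_v$, the right side of (12) has norm less than 1. Then $\|w\|<1$ by (8), and $\langle\lambda,\rho(g)-1\rangle=0$ for all $g\in\Gamma_K^{(v)}$.

If $\lambda\notin\Lambda_v$, then $\|w\|\geqslant1$. As $w(0)=0$, the element $w-1$ is not a unit of $\mathcal T$, so it has a zero. By (12) this is a zero of $\Delta$. Hence $\langle\lambda,\rho(g)-1\rangle=1$ for some $g\in\Gamma_K^{(v)}$.

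By a) and $\eta<1$, the set $\rho(\Gamma_K^{(v)})-1+z^NM_n(O_F)$ is an open additive subgroup of $M_n(F)$. We have just shown that it has the same annihilator as $\mathfrak n^{(v)}+z^NM_n(O_F)$. The pairing $\langle\ ,\ \rangle$ is a Pontryagin duality, so these two groups coincide. ∎

### 4.2. The main theorem

Let $H$ be a smooth $F$-group with Lie algebra $\mathfrak h$. By a *chart* we mean an analytic isomorphism $\ell$ from a neighbourhood of $1\in H(F)$ onto a neighbourhood of $0\in\mathfrak h$, with $\ell(1)=0$ and $d\ell_1=\mathrm{id}$.

**Theorem 3.** *Let $V$ be transversal, for example strict, over $\Sigma$. There are a smooth connected affine $F$-group $H$, a homomorphism $\kappa:H\to\mathrm{GL}(V)$ which is injective on $H(F_{\rm sep})$, and a cocharacter of $H_C$ lifting $\mu$, with derivative $\tilde\theta$, which have the following properties.*

a) *The sets*
$$\mathfrak h^{(v)}=\{x\in\mathfrak h\mid\lambda(x)\in O_F\text{ for all }\lambda\in\mathfrak h^*\text{ with }v_K(\lambda(\tilde\theta))>-v-\delta\}$$
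*are lattices in $\mathfrak h$. For any chart $\ell$ and all sufficiently large real $v$,*
$$\rho(\Gamma_K^{(v)})=\kappa\big(\ell^{-1}(\mathfrak h^{(v)})\big).$$

b) *If $\Sigma=S$, then $\kappa$ maps a compact open subgroup of $H(F)$ isomorphically onto $\rho(\Gamma_K)$.*

*Proof.* Take $\widetilde V$ from Theorem 2, with Galois action $\tilde\rho$. Let $H=H(\widetilde V)$ and let $\kappa$ be restriction to $V$. Then $\mathfrak h=\mathfrak n(\widetilde V)$, so $\mathfrak h^{(v)}=\mathfrak n(\widetilde V)^{(v)}$ is a lattice. Proposition 2b), applied to a faithful representation of $G(\widetilde V)/H$, shows that $\tilde\rho(\Gamma_K^{(v)})\subset H(F)$ for large $v$.

Let $v$ be large and rational. Put $N=N(v)$ and $H^{(v)}=\ell^{-1}(\mathfrak h^{(v)})$. In $\operatorname{End}\widetilde V$ we have $h=1+\ell(h)+O(|\ell(h)|^2)$. Since $\eta<1$, this gives
$$h\equiv1+\ell(h)\pmod{z^N}\quad\text{for }h\in H^{(v)}\cup\tilde\rho(\Gamma_K^{(v)}).$$
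Since $\eta>0$, every element of $\mathfrak h$ which is divisible by $z^N$ as a matrix lies in $\mathfrak h^{(v+e)}$. Proposition 2c) therefore yields
$$\tilde\rho(\Gamma_K^{(v)})\subset H^{(v)}\subset\tilde\rho(\Gamma_K^{(v)})\,H^{(v+e)}.$$
Iterate the second inclusion. As $\tilde\rho(\Gamma_K^{(v)})$ is closed, we get $\tilde\rho(\Gamma_K^{(v)})=H^{(v)}$. Each side at a real $v$ is the intersection of its values at rational $v'<v$, so a) follows.

If $\Sigma=S$, then $H=G(\widetilde V)$ by Lemma 4. So $\tilde\rho(\Gamma_K)$ is a compact subgroup of $H(F)$, and it is open by a). ∎

*Remark.* For $V=\chi$ and integral $v$, the theorem gives $\chi(\Gamma_K^{(v)})=1+z^{\lfloor(v+\delta-1)/e\rfloor}O_F$. This agrees with local class field theory, since $\delta-1$ is the exponent of the different of $K/k((\pi_0))$.

### 4.3. Consequences

In this subsection $V$ is transversal over $S$. Put $\Gamma=\rho(\Gamma_K)$ and $\Gamma^{(v)}=\rho(\Gamma_K^{(v)})$.

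**Corollary 1.** *All $\Gamma^{(v)}$ are open in $\Gamma$, and $(\Gamma^{(v)}:\Gamma^{(v+e)})=q^{\dim H}$ for large $v$. A sufficiently large number is a jump of the filtration exactly when it equals $-\delta-v_K(\lambda(\tilde\theta))$ for some nonzero $\lambda\in\mathfrak h^*$. The extension cut out by $V$ is strictly arithmetically profinite in the sense of [Wi].*

*Proof.* For large $v$, the chart induces an isomorphism $H^{(v)}/H^{(v+e)}\simeq\mathfrak h^{(v)}/z\mathfrak h^{(v)}$. With Theorem 3, this gives all assertions except the last. The last one requires that $\int_0^v(\Gamma:\Gamma^{(u)})\,du$, divided by $(\Gamma:\Gamma^{(v)})$, stay bounded away from 0 as $v\to\infty$. For large $v$ this ratio is at least $eq^{-\dim H}$. ∎

In particular, the field of norms functor applies to the division tower of every non-étale strict $\pi_0$-divisible group over $O$.

**Corollary 2.** *There is an $s$ such that, with $F'=F^{p^s}$, the group $\Gamma$ is open in $G'(F')$, where $G'$ is its Zariski closure in $\mathrm{GL}_{F'}(V)$.*

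*Proof.* We claim that for every regular function $f$ on $G_j$, the function $f^{p^j}$ on $\Gamma$ is a polynomial in the $F^{p^j}$-coordinates of the entries of $\gamma$ and $\gamma^{-1}$. This follows by induction on $j$, because (5) exhibits $f_i^{p^{j+1}}$ as one of the $F^{p^{j+1}}$-coordinates of $f^{p^j}$.

Take $s$ with $\widetilde V=V_s$. Evaluate these polynomials on $G'(F')$ and extract $p^s$-th roots. By Zariski density, we obtain a continuous section $G'(F')\to H(F)$ of $\kappa$. The group $\Gamma$ is the preimage under this section of the open subgroup $\tilde\rho(\Gamma_K)$. ∎

**Corollary 3.** *If $\operatorname{Ker}\chi$ acts trivially on $V$, then $V$ is a direct sum of integral powers of $\chi$.*

*Proof.* The representations $V\oplus\chi$ and $\chi$ cut out the same extension. By Corollary 1, the group $H$ attached to $V\oplus\chi$ has dimension 1. Its character $H\to\mathbb G_m$ defined by $\chi$ is split over $C$ by the Hodge–Tate cocharacter, so it is an isomorphism. Thus $V$ is an algebraic representation of $\mathbb G_m$. ∎

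A statement of this kind is the key step in Okumura's analogue of Imai's theorem [Ok]. There it is obtained without transversality, but only in dimension at most two and for odd $p$.

### 4.4. Groups of dimension one

The next result is the counterpart of Serre's theorem on one-dimensional formal groups [Sr1]. It applies, in particular, to Drinfeld modules with good supersingular reduction.

**Theorem 4.** *Let $V$ be the rational Tate module of a connected strict $\pi_0$-divisible group of dimension one over $O$. Then $V$ is irreducible, $E=\operatorname{End}_{\Gamma_K}V$ is a separable field extension of $F$, and $\rho(\Gamma_K)$ is open in $\mathrm{GL}_E(V)$. Theorem 3 holds with $H=\operatorname{Res}_{E/F}\mathrm{GL}_E(V)$.*

*Proof.* Suppose $V$ is reducible. Since $d=1$, Lemma 3 provides a nonzero trivial subrepresentation or quotient. The Tate module functor on local shtukas over $O$ is fully faithful [An], [HK]. So there is a nonzero column $x$ over $S$ with $\sigma x=Ax$, or a nonzero row $y$ over $S$ with $y=\sigma(y)A$.

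Connectedness means that $\sigma^m(A)\cdots\sigma(A)A$ tends to 0 in the $(\pi,z)$-adic topology. This forces $y=0$ and $x\equiv0\bmod\pi$. Comparing $\pi$-adic orders in $\xi x=(\xi A^{-1})\sigma x$ then gives $x=0$. Hence $V$ is irreducible.

The division algebra $E$ acts on the line of weight 1 in $V_C$, so it is a field. This line is a direct summand of the free $E\otimes_FC$-module $V_C$. So $C$ is a direct factor of $E\otimes_FC$, and $E/F$ is separable.

Thus $V_C$ is the sum of the irreducible representations $V\otimes_EC$, indexed by the $F$-embeddings $E\to C$. One of them, say $V'$, contains the line of weight 1. Then $\theta=u\otimes u^*\in\operatorname{End}V'$ with $u^*(u)=1$.

For $h\in G(C)$, the space $\mathfrak n_C$ contains $hu\otimes hu^*$. It therefore contains the component of weight $-1$ of this element under $\operatorname{Ad}\mu$, which is
$$(hu^*)(u)\cdot\big(hu-u^*(hu)u\big)\otimes u^*.$$
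The group $G$ is connected by Lemma 4, so $(hu^*)(u)\neq0$ on a dense open subset. For these $h$ we get $hu\otimes u^*\in\mathfrak n_C$, and these vectors $hu$ span $V'$. So $V'\otimes u^*\subset\mathfrak n_C$.

Conjugation by $G(C)$ now gives $\operatorname{End}V'\subset\mathfrak n_C$. Applying the automorphisms $\alpha$ gives $\operatorname{End}_EV\subset\mathfrak n$. Since $G\subset\operatorname{Res}_{E/F}\mathrm{GL}_E(V)$, these two groups are equal and have Lie algebra $\mathfrak n$. We may therefore take $\widetilde V=V$ in the proof of Theorem 3. ∎

### 4.5. Remarks on the hypotheses

a) The group $H$ cannot always be taken to be the Zariski closure of $\rho(\Gamma_K)$ over $F$. Let $V$ be as in Theorem 4, of dimension $p+1$. Then $\det V=\chi$ by Lemma 3. The strict representation $V^*\otimes\chi$ has determinant $\chi^p$, and by Theorem 4 the Zariski closure of its image contains all scalars. A scalar $u$ in the image itself satisfies $u^{p+1}\in F^p$, so $u\in F^p$. The image is therefore not open in its Zariski closure.

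b) Let $q=p$ and suppose $a\in k$ is transcendental over $\mathbb F_p$. Over $O[[y]]$ consider
$$A=\begin{pmatrix}y-\pi&a\\0&y-\pi\end{pmatrix}.$$
A period matrix is $\omega\begin{pmatrix}1&x\\0&1\end{pmatrix}$, where $\sigma\omega=(y-\pi)\omega$ and $x=\sum x_iy^i$ satisfies $x_i^p-x_i=-a\pi^{-i-1}$.

Taking $i+1=p^j$, we see that the extension cut out by $A$ contains roots of all equations $X^p-X=-a^{1/p^j}\pi^{-1}$. The $a^{1/p^j}$ are linearly independent over $\mathbb F_p$. So these roots generate an infinite totally ramified extension whose only jump is 1, and $\rho(\Gamma_K^{(2)})$ is not open in $\rho(\Gamma_K)$.

With $z=y$ and $\pi_0=\pi$, this is a representation of finite height over $S$, and $K/K_0$ is separable. With $z=y^p$ and $\pi_0=\pi^p$, restriction of scalars to $O[[z]]$ makes it strict, because $(y-\pi)^pA^{-1}$ is integral. Thus Corollary 1 fails if either transversality or separability is dropped. The example needs a transcendental residue field. We do not decide whether these hypotheses are needed for local shtukas defined over a field with finite residue field.

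## References

[AS] A. Abbes, T. Saito, *Ramification of local fields with imperfect residue fields*, Amer. J. Math. 124 (2002).

[Ab] V. Abrashkin, *Galois modules arising from Faltings's strict modules*, Compos. Math. 142 (2006). Numbering refers to the arXiv version of March 2004.

[An] G. Anderson, *On Tate modules of formal $t$-modules*, Internat. Math. Res. Notices (1993), no. 2.

[BL] B. Bhatt, J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[Bo] A. Borel, *Linear algebraic groups*, 2nd ed., Springer, 1991.

[CH] M. Cheng, S. Howe, *Hartl's dictionary and a transcendence characterization of equicharacteristic local shtukas with complex multiplication*, arXiv:2610.34822.

[Fa] G. Faltings, *Group schemes with strict $\mathcal O$-action*, Mosc. Math. J. 2 (2002).

[Fo] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux I*, The Grothendieck Festschrift II, Birkhäuser, 1990.

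[Fr] M. Frantzen, *Non-openness of $v$-adic Galois representation for $A$-motives*, arXiv:1910.03037.

[GL] A. Genestier, V. Lafforgue, *Théorie de Fontaine en égales caractéristiques*, Ann. Sci. École Norm. Sup. 44 (2011).

[Ha] U. Hartl, *A dictionary between Fontaine-theory and its analogue in equal characteristic*, J. Number Theory 129 (2009).

[HK] U. Hartl, W. Kim, *Local shtukas, Hodge–Pink structures and Galois representations*, in *$t$-Motives: Hodge structures, transcendence and other motivic aspects*, EMS, 2020; arXiv:1512.05893.

[HS] U. Hartl, R. K. Singh, *Local shtukas and divisible local Anderson modules*, Canad. J. Math. 71 (2019).

[Ka] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS 39 (1970).

[Mo] M. Mornev, *Local monodromy of Drinfeld modules*, arXiv:2305.17579.

[MP] M. Mornev, R. Pink, *Local Kummer theory for Drinfeld modules*, arXiv:2402.08254.

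[Ok] Y. Okumura, *Torsion of rank-two $A$-motives values in odd characteristic cyclotomic towers*, arXiv:2508.08692.

[Pi1] R. Pink, *The Mumford–Tate conjecture for Drinfeld modules*, Publ. RIMS 33 (1997).

[Se1] S. Sen, *Ramification in $p$-adic Lie extensions*, Invent. Math. 17 (1972).

[Se2] S. Sen, *Lie algebras of Galois groups arising from Hodge–Tate modules*, Ann. of Math. 97 (1973).

[Sr1] J.-P. Serre, *Sur les groupes de Galois attachés aux groupes $p$-divisibles*, Proc. Conf. Local Fields (Driebergen), Springer, 1967.

[Sr2] J.-P. Serre, *Corps locaux*, Hermann, 1968.

[Ta] J. Tate, *$p$-divisible groups*, Proc. Conf. Local Fields (Driebergen), Springer, 1967.

[Wi] J.-P. Wintenberger, *Le corps des normes de certaines extensions infinies de corps locaux; applications*, Ann. Sci. École Norm. Sup. 16 (1983).
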